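\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{leftmargin=*,label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sln}{\mathfrak{sl}_N}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\W}{\mathsf{W}}
\newcommand{\pw}{\mathsf{p}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
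\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[]{Admissible level W-algebras of type $A$ and their minimal strong generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The admissible level W-algebras of type $A$ are the quantum Hamiltonian reductions of the simple affine vertex operator algebras of $\sln$ at the levels $k=-N+p/q$, where $p\ge N$. We determine the weights of a minimal strong generating set for each of them, that is, for every admissible level and every nilpotent element. This yields a complete classification of the admissible collapsing levels of $\sln$, and the generating type of every $W_N$ minimal model. The proof rests on a closed formula, valid at all admissible levels, for the image of the vacuum singular vector in Zhu's $C_2$-algebra: it is the coefficient of a rectangular Jack polynomial in a product of resolvents. For $q<N$ this formula is forced by a differential equation. For $q\ge N$ it is identified by showing that the zeros of the singular vector saturate a degree bound.
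\end{abstract}

\maketitle

\section{Introduction}

The W-algebras of type $A$ are the vertex algebras obtained from affine $\sln$ by quantum Hamiltonian reduction. There is one for each level $k$ and each partition $\lambda$ of $N$. The universal W-algebra is freely generated by fields whose conformal weights can be read off from $\lambda$. In its simple quotient, some of these fields may become normally ordered polynomials in the others and their derivatives, and so drop out of the generating set. This article determines how many do so in each weight, for every admissible level and every partition.

Let $N\ge2$, let $p\ge N$ and $q\ge1$ be coprime integers, and let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition of $N$ with $\lambda_1\le q$. Set
\begin{equation}\label{eq:kD}
k=-N+\frac pq,\qquad D=q+(p-N)(q+1-\lambda_1).
\end{equation}
We write $\W_k(\lambda)$ for the reduction of the simple affine vertex operator algebra $L_k(\sln)$ with respect to a nilpotent element of Jordan type $\lambda$. It is the simple W-algebra. The reduction is zero if $\lambda_1>q$, and we exclude the trivial level $k=0$. Our main result is the following.

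\begin{thm*}
A minimal strong generating set of $\W_k(\lambda)$ consists of one field of conformal weight $\Delta$ for each ordered pair $(\lambda_i,\lambda_j)$ of parts and each $\Delta\in\frac12|\lambda_i-\lambda_j|+\ZZ_{>0}$ satisfying
\begin{equation}\label{eq:range}
\Delta\le\min\Bigl\{\frac{\lambda_i+\lambda_j}{2},\ D-\frac{\lambda_i+\lambda_j}{2}\Bigr\},
\end{equation}
except that one field of weight $1$ is omitted. In particular, for $\lambda\neq(1^N)$, the algebra $\W_k(\lambda)$ is generated by its fields of weight $1$ if and only if one of the following holds:
\begin{enumerate}
\item $p=N$ and $\lambda=(q^a,1^b)$;
\item $p=N$ and $\lambda=(q^a,(q-1)^b)$;
\item $p=N+1$ and $\lambda=(q^a)$.
\end{enumerate}
\end{thm*}

A level at which the simple W-algebra is generated by its fields of weight $1$ is called \emph{collapsing}. Such levels were introduced and classified for minimal nilpotent elements by Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e \cite{AKMPP}, and hook and rectangular partitions were studied in \cite{AMP}. Arakawa, van Ekeren and Moreau \cite{AEM} found infinite families of admissible collapsing levels by comparing asymptotic data, and conjectured that their lists are exhaustive. The theorem settles the classification problem for $\sln$. The list above contains their families, and the main new point is that nothing lies outside it.

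In the physics literature, Blumenhagen, Eholzer, Honecker, Hornfeck and H\"ubel \cite{BEHHH} predicted that the $W_N$ minimal models, $\lambda=(N)$, lose their generators of weight at least $(p-N+1)(q-N+1)$. Creutzig and Linshaw \cite{CL} proved the corresponding statement for generic members of the one-parameter families that interpolate between these models. Corollary~\ref{cor:principal} proves it for every individual minimal model. At the boundary levels, $p=N$, Xie and Yan \cite{XY} read off cancellations between generators and relations from the product form of the vacuum character, and these agree with \eqref{eq:range}. To our knowledge, no formula for general admissible levels and partitions has been available. Non-admissible levels and Lie algebras of other types are not treated here.
\smallskip

Strong generators are governed by Zhu's $C_2$-algebra. The $C_2$-algebra of $\W_k(\lambda)$ is cut out of a Slodowy slice by the image of the singular vector that generates the maximal ideal of the universal affine vertex operator algebra. The difficulty is that the known general formulae for this vector involve non-integer powers of the generators \cite{MFF}. Its image has been computed for $\mathfrak{sl}_2$, at non-negative integer levels and in individual examples. Recently, Arakawa and Yan \cite{AY} computed it at the boundary admissible levels, where it is the gradient of a polynomial twisted period. Theorem~\ref{thm:sv} below computes it at all admissible levels of $\sln$.

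Our strategy is the one that Wood \cite{Wood} used to find the Zhu algebras of the $\mathfrak{osp}(1|2)$ minimal models, following work with Ridout on $\mathfrak{sl}_2$ \cite{RW}. The singular vector is never written down. Its image is instead compared with a screening integral, the integral is evaluated in the basis of Jack polynomials, and a polynomial is identified by finding enough zeros to saturate a degree bound. In rank one the zeros are linear factors. In higher rank they form a finite set of points, and saturation becomes a statement about the codimension of an ideal spanned by Jack polynomials. We also need a differential equation that reduces the many components of the singular vector to a single one. In the boundary case, an equation of this kind is the basis of \cite{AY}. The appearance of rectangular Jack polynomials in singular vectors goes back to Mimachi and Yamada \cite{MY}.
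\medskip

Section~\ref{sec:walg} fixes notation and collects the known results that we use. Section~\ref{sec:gens} states the formula for the singular vector and deduces the main theorem from it. Section~\ref{sec:screen} derives the differential equations and studies the zeros of the screening integral. Section~\ref{sec:proof} then proves the formula, separately for $q<N$ and $q\ge N$.

\section{The W-algebras of $\sln$}\label{sec:walg}

Throughout, $\g=\sln$ is identified with its dual by the trace form $(\cdot,\cdot)$, $\h$ is the diagonal Cartan subalgebra and $\theta$ is the highest root. We abbreviate
\begin{equation}
\gamma=\frac qp,\qquad r=N-1,\qquad m=p-N,\qquad n=m+1,\qquad m'=q-N,\qquad n'=m'+1.
\end{equation}
We shall repeatedly use that $j\gamma\notin\ZZ$ for $0<j<p$.

\subsection{Nilpotent elements}

Let $f$ be nilpotent of Jordan type $\lambda$. Choose vectors $\vv_i$ such that the $f^a\vv_i$, $0\le a<\lambda_i$, form a basis of $\CC^N$. The Dynkin grading assigns degree $\frac12(\lambda_i-1)-a$ to $f^a\vv_i$. For $c\ge0$, let $\xi_{ij}^c\in\gln$ send $f^{\lambda_j-1}\vv_j$ to $f^c\vv_i$ and annihilate the other basis vectors.

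The $\xi_{ij}^c$ with $c<\min\{\lambda_i,\lambda_j\}$ form a basis of $\gln/[f,\gln]$, since they are dual to the standard basis of the centraliser of $f$. We define the \emph{weight} of a homogeneous element to be its degree plus $1$. Thus $\xi_{ij}^c$ has weight $\frac12(\lambda_i+\lambda_j)-c$.

\subsection{The affine vertex operator algebra}

Let $V^k$ be the universal affine vertex operator algebra of $\g$ at level $k$, with modes $a_j$, $a\in\g$, and let $L_k$ be its simple quotient. The $C_2$-algebra of a vertex algebra $V$ is
\[
R(V)=V/\operatorname{span}\{u_{(-2)}w: u,w\in V\},
\]
and we write $\overline w$ for the image of $w$. We have $R(V^k)=\CC[\g]$, where $a_{-1}$ acts as multiplication by $(a,\cdot)$ and $a_{-j}$ acts as zero for $j\ge2$.

\begin{prop}\label{prop:affine}\leavevmode
\begin{enumerate}
\item\label{it:kw} \textup{(Kac and Wakimoto \cite{KW88}.)} The maximal ideal of $V^k$ is generated by a simple $\g$-submodule $E$ of highest weight $n\theta$ and conformal weight $nq$. It is annihilated by all $a_j$ with $j>0$.
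\item\label{it:var} \textup{(Arakawa \cite{Ar15}.)} The reduced spectrum of $R(L_k)$ is $\{x\in\g:x^q=0\}$.
\item\label{it:mods} \textup{(Arakawa \cite{Ar16}.)} Let $a_i,b_i$, $1\le i\le r$, be positive integers with $\sum a_i<p$ and $\sum b_i<q$. Define a weight $\nu$ of $\g$ by $(\nu+\rho,\alpha_i)=a_i-b_i/\gamma$, where the $\alpha_i$ are the simple roots. Then the simple highest weight module of level $k$ and highest weight $\nu$ is an $L_k$-module.
\end{enumerate}
\end{prop}

The module $E$ occurs once in $\operatorname{Sym}^n\CC^N\otimes\operatorname{Sym}^n(\CC^N)^*$. Let $\operatorname{pr}$ be an equivariant projection onto it, and define
\begin{equation}
\Psi(x;v,v^*)=\overline{\operatorname{pr}(v^n\otimes v^{*n})}(x),\qquad x\in\g,\ v\in\CC^N,\ v^*\in(\CC^N)^*.
\end{equation}
This is a $GL_N$-invariant polynomial, homogeneous of degree $nq$ in $x$. We call its coefficients with respect to $v$ and $v^*$ its \emph{components}, and write $(\Psi)$ for the ideal that they generate. By part \ref{it:kw}, $R(L_k)=\CC[\g]/(\Psi)$. By part \ref{it:var}, $\Psi\ne0$. We extend $\Psi$ to $x\in\gln$ by requiring invariance under adding scalars to $x$.

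\subsection{The quantum Hamiltonian reduction}

Let $\W_k(\lambda)$ be the reduction of $L_k$ with respect to $f$ and the Dynkin grading \cite{KW04}. It is non-zero precisely when $\lambda_1\le q$ \cite{Ar15}, which we assume from now on. It is then simple \cite{Ar11,AE}; we use this only to identify $\W_k(\lambda)$ with the simple W-algebra. Let $S_f$ be the Slodowy slice through $f$.

\begin{prop}\label{prop:ds}\leavevmode
\begin{enumerate}
\item \textup{(Arakawa \cite{Ar15}.)} We have $R(\W_k(\lambda))\cong\CC[S_f]/(\Psi)$. The conformal grading corresponds to the Kazhdan grading of $\CC[S_f]$.
\item \textup{(Li \cite{Li}.)} Homogeneous vectors strongly generate $\W_k(\lambda)$ if and only if their images generate $R(\W_k(\lambda))$.
\end{enumerate}
\end{prop}

A minimal strong generating set therefore lifts a homogeneous basis of the cotangent space of $\operatorname{Spec}R(\W_k(\lambda))$ at $f$. The slice is transverse to the orbit of $f$, and $\Psi$ vanishes on this orbit. Hence the number of generators of weight $\Delta$ is the dimension of the weight $\Delta$ subspace of
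\begin{equation}\label{eq:T}
\cT=\{\xi\in\g:\dd_f\Psi(\xi;v,v^*)=0\text{ for all }v,v^*\}\big/[f,\g].
\end{equation}
Note that $\cT$ is graded and is stable under the centraliser of $f$ in $GL_N$.

\section{$C_2$-algebras and strong generators}\label{sec:gens}

Let $P_\mu$ be the Jack symmetric functions with parameter $1/\gamma$, and let $Q_\mu$ be the dual basis \cite[Ch.~VI.10]{Mac}. In terms of the power sums $\pw_j$, the Cauchy identity reads
\begin{equation}\label{eq:cauchy}
\prod_iH(t_i)=\sum_\mu P_\mu(t)\,Q_\mu,\qquad H(t)=\exp\Bigl(\gamma\sum_{j\ge1}\frac{\pw_jt^j}{j}\Bigr).
\end{equation}
In $n$ variables, $P_{\mu+(1^n)}=t_1\cdots t_nP_\mu$, and the $P_\mu$ are orthogonal on the unit torus for the weight $\prod_{i\ne j}(1-t_i/t_j)^\gamma$. For a symmetric power series $g(t_1,\dots,t_n)$, let $\br{g}$ be the coefficient of $P_{(q^n)}=(t_1\cdots t_n)^q$ in its Jack expansion. Equivalently, $\br g$ is the screening integral
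\begin{equation}\label{eq:torus}
\br{g}=\text{const}\cdot\int_{|t_i|=1}g(t)\prod_{i\ne j}\Bigl(1-\frac{t_i}{t_j}\Bigr)^{\gamma}\prod_{i=1}^n\frac{\dd t_i}{t_i^{q+1}}.
\end{equation}

\begin{thm}\label{thm:sv}
Up to a non-zero scale factor,
\begin{equation}\label{eq:sv}
\Psi(x;v,v^*)=\Bigl\langle\,\prod_{i=1}^nF(t_i)\Bigr\rangle,\qquad
F(t)=\det(1-tx)^{\gamma}\;v^*(1-tx)^{-1}v.
\end{equation}
Consequently, the components of the right-hand side are the defining relations of $R(L_k)$ in $\CC[\g]$ and of $R(\W_k(\lambda))$ in $\CC[S_f]$.
\end{thm}

For example, if $p=N$, then $\Psi$ is the coefficient of $t^q$ in $F(t)$. If $q=1$ and $v^*v=0$, then $\Psi=(v^*xv)^n$, which is the familiar integrable singular vector.

The proof of Theorem~\ref{thm:sv} occupies Sections~\ref{sec:screen} and \ref{sec:proof}. We first draw its consequences, for which we need to know that certain Jack coefficients do not vanish.

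\begin{lem}\label{lem:coef}
If $\mu\neq\emptyset$ has at most $n$ parts, then the coefficient of $P_\mu$ in $\pw_{|\mu|}$ is non-zero.
\end{lem}

\begin{proof}
Set all $\pw_j=X$ in \eqref{eq:cauchy}. By \cite[Ch.~VI, (10.25)]{Mac}, $Q_\mu$ becomes a positive multiple of
\[
\prod_{(i,j)\in\mu}\bigl(\gamma X+j-1-\gamma(i-1)\bigr).
\]
Differentiating at $X=0$ shows that the coefficient in question is a positive multiple of the product of the $j-1-\gamma(i-1)$ over the cells $(i,j)\ne(1,1)$. No factor vanishes, because $i-1\le m<p$.
\end{proof}

\begin{thm}\label{thm:gens}
Let $k\ne0$. A minimal strong generating set of $\W_k(\lambda)$ has one field for each triple $(i,j,\Delta)$, with $\Delta\in\frac12|\lambda_i-\lambda_j|+\ZZ_{>0}$ satisfying \eqref{eq:range}, less one field of weight $1$.
\end{thm}

\begin{proof}
We compute the space $\cT$ of \eqref{eq:T}. Put $e=\lambda_1-1$, so that $D=nq-me\ge q>e$. For $v=\sum v_{j,a}f^a\vv_j$, define
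\[
U_i(t)=\sum_av^*(f^a\vv_i)\,t^a,\qquad V_j(t)=\sum_av_{j,a}\,t^{\lambda_j-1-a}.
\]
As $v$ and $v^*$ vary, these are independent and arbitrary polynomials of degrees less than $\lambda_i$ and $\lambda_j$, respectively. Let $[\,\cdot\,]_+$ discard negative powers of $t$. At $x=f$, the series $F$ equals
\[
F^0=\sum_iF_i,\qquad F_i=[t^{1-\lambda_i}U_iV_i]_+,
\]
and each $F_i$ is an arbitrary polynomial of degree less than $\lambda_i$. The derivative of $F$ at $f$ in the direction $\xi_{ij}^c$ is
\begin{equation}\label{eq:Fdot}
\dot F=t\,[t^{-c}U_i]_+V_j-\gamma\,\delta_{ij}\,t^{\lambda_i-c}F^0 .
\end{equation}
By Theorem~\ref{thm:sv}, the corresponding derivative of $\Psi$ is $K(\dot F)$, where
\[
K(g)=\Bigl\langle\,\sum_{a=1}^ng(t_a)\prod_{b\ne a}F^0(t_b)\Bigr\rangle .
\]
Only terms of total degree $nq$ contribute, and $\deg F^0\le e$. So if $F^0_e$ denotes the coefficient of $t^e$ in $F^0$, then
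\begin{equation}\label{eq:K}
K(t^j)=0\quad(j<D),\qquad K(t^D)=\kappa\,(F^0_e)^m,\qquad\kappa=\br{(t_1\cdots t_n)^e\,\pw_{n(q-e)}}.
\end{equation}
Here $\kappa\ne0$, by Lemma~\ref{lem:coef} with $\mu=((q-e)^n)$.

The space $\cT$ is graded and stable under rescaling the Jordan blocks. We may therefore treat each $\xi_{ij}^c$ with $i\ne j$ on its own, and the $\xi_{ii}^c$ one weight at a time.

\emph{The case $i\ne j$.} Put $c_0=\lambda_i+\lambda_j-1-D$, which is less than $\min\{\lambda_i,\lambda_j\}$. If $c>c_0$, then $\deg\dot F<D$, so $\xi_{ij}^c\in\cT$. If $c=c_0\ge0$, then $K(\dot F)$ is $\kappa(F_e^0)^m$ times the top coefficients of $U_i$ and $V_j$. This is not identically zero, so $\xi_{ij}^{c_0}\notin\cT$.

The restriction of $f$ to the $i$-th block centralises $f$, and its bracket with $\xi_{ij}^c$ is $\xi_{ij}^{c+1}$. Hence $\xi_{ij}^c\notin\cT$ for all $c\le c_0$. The condition $c>c_0$ is the second inequality in \eqref{eq:range}.

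\emph{The case $i=j$.} Fix an integer $\Delta$ with $1\le\Delta\le\lambda_1$, and consider the initial segments
\[
I=\{i:\lambda_i\ge\Delta\},\qquad I'=\{i:\lambda_i>D-\Delta\}.
\]
Let $\xi=\sum_{i\in I}z_i\xi_{ii}^{\lambda_i-\Delta}$. Put $z_i=0$ for $i\notin I$ and $z=\sum_iz_i$. For $c=\lambda_i-\Delta$, the first term of \eqref{eq:Fdot} differs from $t^\Delta F_i$ by terms of degree less than $\lambda_i\le D$. Therefore
\begin{equation}\label{eq:diag}
\dd_f\Psi(\xi)=K\Bigl(t^\Delta\sum_i(z_i-\gamma z)F_i\Bigr).
\end{equation}
We claim that this vanishes identically if and only if $z_i=\gamma z$ for all $i\in I'$. Sufficiency follows from \eqref{eq:K}. For necessity we may assume that $1\in I'$, that is, $d=\Delta-n(q-e)\ge0$. Note that $d\le e$.

First take $F_i=0$ for $i\ne1$. Then \eqref{eq:diag} equals $(z_1-\gamma z)\br{\pw_\Delta\prod_aF_1(t_a)}$. The products $\prod_aF_1(t_a)$ span the symmetric polynomials of degree at most $e$ in each variable. One such polynomial is $g=(t_1\cdots t_n)^eP_{(d)}(t^{-1})$. By \eqref{eq:torus} and orthogonality, $\br{\pw_\Delta g}$ is a non-zero multiple of the coefficient of $P_{((q-e)^n)+(d)}$ in $\pw_\Delta$. Lemma~\ref{lem:coef} now gives $z_1=\gamma z$.

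For any other $i\in I'$, take $F_i=t^{D-\Delta}$, $F_1=t^e-t^{D-\Delta}$ and all remaining $F_j=0$. Then \eqref{eq:diag} equals $\kappa(z_i-\gamma z)$, and the claim follows.

It remains to count solutions. Suppose that $\Delta\ge2$.
\begin{itemize}[leftmargin=*]
\item If $I'\subsetneq I$, the equations are independent and leave $|I\setminus I'|$ dimensions.
\item If $I'\supsetneq I$, they force $z=0$ and hence $\xi=0$.
\item If $I'=I$, they give $z=\gamma|I|z$. Here $\gamma|I|\ne1$, because $q\ge\Delta\ge2$ is coprime to $p$, and so again $\xi=0$.
\end{itemize}
In each case the dimension is the number of $i$ with $\Delta\le\min\{\lambda_i,D-\lambda_i\}$.

For $\Delta=1$ we must also impose $z=\tr\xi=0$, which leaves $|I\setminus I'|-1$ dimensions. The set $I\setminus I'$ is non-empty. Otherwise all parts would equal $D$, forcing $p=N$ and $q\mid N$, hence $k=0$.
\end{proof}

\begin{cor}\label{cor:collapse}
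Let $k\neq0$ and $\lambda\ne(1^N)$. Then $k$ is collapsing for $\lambda$ if and only if either $p=N$ and $\lambda$ has the form $(q^a,1^b)$ or $(q^a,(q-1)^b)$, or $p=N+1$ and $\lambda=(q^a)$.
\end{cor}

\begin{proof}
The fields of weight $1$ close under operator products, so if they generate then they strongly generate. We must therefore decide when Theorem~\ref{thm:gens} lists no other weights.

A pair involving a part equal to $D$ contributes nothing. Two distinct parts smaller than $D$ contribute a field of weight $\frac12|\lambda_i-\lambda_j|+1>1$. Two parts equal to $s$ contribute the weights $1,\dots,\min\{s,D-s\}$. Thus $k$ is collapsing precisely when the parts smaller than $D$ are all equal to $1$, or all equal to $D-1$.

If $p=N$, then $D=q$ and we obtain the first two families. If $p>N$, then all parts are smaller than $D$. The equation $\lambda_1=D-1$ then forces $p=N+1$ and $\lambda_1=q$.
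\end{proof}

Setting $\lambda=(N)$ in Theorem~\ref{thm:gens} gives $D-N=nn'-1$, and hence the following.

\begin{cor}\label{cor:principal}
For coprime $p,q\ge N$, the $W_N$ minimal model $\W_k((N))$ is minimally strongly generated by one field of each weight $2,3,\dots,\min\{N,\ (p-N+1)(q-N+1)-1\}$.
\end{cor}

\section{Screening integrals and their zeros}\label{sec:screen}

This section prepares the proof of Theorem~\ref{thm:sv}. We first show that both sides of \eqref{eq:sv} satisfy the same differential equations. We then characterise one component of the right-hand side by its zeros.

\subsection{Differential equations}

Index the coordinates of $\CC^N$ by $0,\dots,r$, and let $x$ be diagonal with distinct entries $x_0,\dots,x_r$. An invariant polynomial in $(x,v,v^*)$ then depends on $v$ and $v^*$ only through the products $u_j=v_jv_j^*$. Following Sklyanin's separation of variables \cite{Sk}, we trade the $u_j$ for a polynomial $\beta(y)=\sum_{j=0}^r\beta_jy^j$, defined by
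\begin{equation}\label{eq:beta}
\sum_{j=0}^r\frac{u_j}{y-x_j}=\frac{\beta(y)}{A(y)},\qquad A(y)=\prod_{j=0}^r(y-x_j).
\end{equation}
The resulting function of $\beta$ and $x_0,\dots,x_r$ is again a polynomial. Indeed, it is obtained by taking $x$ to be multiplication by $y$ on $\CC[y]/(A)$, taking $v=1$, and letting $v^*(g)$ be the coefficient of $y^r$ in $\beta g\bmod A$. Let $G_\Psi$ and $G_{\mathrm J}$ be the polynomials obtained in this way from the left- and right-hand sides of \eqref{eq:sv}. By invariance, it suffices to prove that they are proportional.

We write $\partial_{[\phi]}$ for the derivative with respect to $\beta$ in the direction of a polynomial $\phi$. Primes on polynomials denote $y$-derivatives.

\begin{defn}
Let $\cG$ be the space of polynomials $G(\beta;x_0,\dots,x_r)$ that are homogeneous of degree $n$ in $\beta$ and satisfy
\begin{equation}\label{eq:ts}
\sum_j\partial_{x_j}G=\partial_{[\beta']}G,\qquad\sum_jx_j\partial_{x_j}G=nn'G+\partial_{[y\beta']}G,
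\end{equation}
as well as, whenever $\beta=(y-w)b(y)$,
\begin{equation}\label{eq:bpz}
\sum_j\frac{\partial_{x_j}G}{w-x_j}+\partial_{[b']}G=\gamma\,\partial_w^2G+(\gamma-1)\frac{A'(w)}{A(w)}\,\partial_wG .
\end{equation}
Here the $x$-derivatives are taken at fixed $\beta$, and $\partial_w=-\partial_{[b]}$.
\end{defn}

The next lemma shows that the image of a singular vector is flat for the connection of \cite{FMTV}; compare the radial identity of \cite{AY}. Root vectors are normalised by $(e_\alpha,e_{-\alpha})=1$.

\begin{lem}\label{lem:casimir}
For $w\in E$, $\xi\in\h$ and regular $x\in\h$,
\begin{equation}\label{eq:casimir}
\partial_\xi\overline w(x)=\gamma\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha(x)}\,\overline{e_\alpha e_{-\alpha}w}(x).
\end{equation}
\end{lem}

\begin{proof}
Consider the functional $w\mapsto\overline{\xi_1w}(x)$ on $V^k$. It annihilates $a_{-j}V^k$ for $j\ge2$, because $[\xi_1,a_{-j}]=[\xi,a]_{1-j}$ and $([\xi,a],x)=0$. So it depends only on $\overline w$.

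Commuting $\xi_1$ through a monomial in the modes $a_{-1}$ contracts one factor with $k(\xi,a)$, or two factors with $([[\xi,a],a'],x)$. The latter form is symmetric and only pairs $e_\alpha$ with $e_{-\alpha}$, with value $\alpha(\xi)\alpha(x)$. Hence
\[
\overline{\xi_1w}(x)=k\,\partial_\xi\overline w+\sum_{\alpha>0}\alpha(\xi)\alpha(x)\frac{\partial^2\overline w}{\partial e_\alpha\,\partial e_{-\alpha}} .
\]
On the other hand, evaluating the adjoint action on $\CC[\g]$ at $x\in\h$ gives
\[
\overline{e_\alpha e_{-\alpha}w}(x)=\alpha(x)\,\partial_\alpha\overline w-\alpha(x)^2\frac{\partial^2\overline w}{\partial e_\alpha\,\partial e_{-\alpha}} .
\]
Eliminate the second derivatives, and use $\sum_{\alpha>0}\alpha(\xi)\alpha=N\xi$ and $k+N=1/\gamma$. Since $\xi_1w=0$ for $w\in E$, this yields \eqref{eq:casimir}.
\end{proof}

\begin{lem}\label{lem:GPsi}
The polynomial $G_\Psi$ is a non-zero element of $\cG$.
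\end{lem}

\begin{proof}
It is non-zero because $\Psi$ is. The equations \eqref{eq:ts} express that, at fixed $u$, the polynomial $\Psi$ is invariant under translations of $x$ and homogeneous of degree $nq=nn'+nr$.

Write $\partial_i=\partial/\partial u_i$. For the root $\alpha$ labelled by $i<j$, the operator $e_\alpha e_{-\alpha}$ acts on functions of $u$ as
\[
\Omega_{ij}=-(\partial_i-\partial_j)\,u_iu_j\,(\partial_i-\partial_j).
\]
Put $c_j=1/(w-x_j)$. Since $c_i-c_j=(x_i-x_j)c_ic_j$, Lemma~\ref{lem:casimir} gives
\[
\sum_jc_j\,\partial_{x_j}\big|_u\Psi=\gamma\sum_{i<j}c_ic_j\Omega_{ij}\Psi .
\]
Now suppose that $\beta=(y-w)b$, so that $\sum_jc_ju_j=0$. At such a point,
\[
\sum_{i<j}c_ic_j\Omega_{ij}=\sum_{i,j}c_iu_i\,c_ju_j\,\partial_i\partial_j+\frac{A'(w)}{A(w)}\sum_ic_iu_i\partial_i .
\]
Partial fractions give $\sum_jc_ju_j/(y-x_j)=-b/A$. Thus the direction $(c_ju_j)_j$ is the direction $-b$, and the operator above equals $\partial_w^2+\frac{A'(w)}{A(w)}\partial_w$.

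Finally, applying $\sum_jc_j\partial_{x_j}$ at fixed $u$ changes $\beta$ by
\[
A\sum_j\frac{c_ju_j}{(y-x_j)^2}-\beta\sum_j\frac{c_j}{y-x_j}
=A\Bigl(\frac bA\Bigr)'+b\Bigl(\frac{A'(y)}{A(y)}-\frac{A'(w)}{A(w)}\Bigr)=b'-\frac{A'(w)}{A(w)}\,b .
\]
Therefore
\[
\sum_jc_j\partial_{x_j}\big|_u=\sum_jc_j\partial_{x_j}\big|_\beta+\partial_{[b']}+\frac{A'(w)}{A(w)}\partial_w ,
\]
and \eqref{eq:bpz} follows.
\end{proof}

\begin{lem}\label{lem:GJ}
The polynomial $G_{\mathrm J}$ lies in $\cG$.
\end{lem}

\begin{proof}
By \eqref{eq:beta},
\begin{equation}\label{eq:Fbeta}
F(t)=t^r\beta(1/t)\prod_{j=0}^r(1-x_jt)^{\gamma-1},
\end{equation}
which gives the homogeneity equation in \eqref{eq:ts}. For the other two equations we may assume that $|x_j|<1$. Putting $y_i=1/t_i$ in \eqref{eq:torus} gives, up to a constant,
\[
G_{\mathrm J}=\int_{|y_i|=1}\prod_{i=1}^n\beta(y_i)\,\Phi\;\dd y,\qquad
\Phi=\prod_{i\ne j}\Bigl(1-\frac{y_i}{y_j}\Bigr)^\gamma\prod_iy_i^{q-N}\prod_{i,j}\Bigl(1-\frac{x_j}{y_i}\Bigr)^{\gamma-1}.
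\]
We have
\[
\partial_{y_i}\log\Phi=\sum_{j\ne i}\frac{2\gamma}{y_i-y_j}+\sum_j\frac{\gamma-1}{y_i-x_j},
\]
because the coefficient of $1/y_i$ is $q-N-\gamma m-(\gamma-1)N=0$. We may integrate by parts, since $\gamma>0$. The total derivative $\sum_i\partial_{y_i}\bigl(\prod_l\beta(y_l)\,\Phi\bigr)$ gives the first equation of \eqref{eq:ts}.

For $\beta=(y-w)b$, consider the total derivative $\sum_i\partial_{y_i}\bigl((y_i-w)^{-1}\prod_l\beta(y_l)\,\Phi\bigr)$. It equals $\prod_l\beta(y_l)\,\Phi$ multiplied by
\[
\sum_i\frac{b'(y_i)}{\beta(y_i)}-\sum_{i<j}\frac{2\gamma}{(y_i-w)(y_j-w)}+\sum_j\frac{\gamma-1}{w-x_j}\sum_i\Bigl(\frac1{y_i-w}-\frac1{y_i-x_j}\Bigr).
\]
The four terms integrate to
\[
\partial_{[b']}G_{\mathrm J},\qquad-\gamma\,\partial_w^2G_{\mathrm J},\qquad-(\gamma-1)\frac{A'(w)}{A(w)}\partial_wG_{\mathrm J},\qquad\sum_j\frac{\partial_{x_j}G_{\mathrm J}}{w-x_j}.
\]
Their sum vanishes, which is \eqref{eq:bpz}.
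\end{proof}

\subsection{Zeros}

For the rest of this section assume that $q\ge N$, and set $x_0=0$. Let $\Lambda$ be the ring of symmetric functions, and let $\Lambda_r$ be the ring of symmetric polynomials in $x_1,\dots,x_r$. Let $\cK\subset\Lambda$ be the span of the $Q_\mu$ with $\mu_n\ge n'$. Define homomorphisms $\varepsilon$ and $\tau$ on $\Lambda$ by
\begin{equation}
\varepsilon H(t)=\prod_{j=1}^r(1-x_jt)^{\gamma-1},\qquad
\tau H(t)=\prod_{i=1}^m(1-\eta_it)^{-\gamma}\prod_{j=1}^{m'}(1-\zeta_jt).
\end{equation}
Since $\gamma>0$, a theorem of Sergeev and Veselov \cite{SV} states that $\ker\tau=\cK$. The map $\varepsilon$ is onto $\Lambda_r$, so $\cJ=\varepsilon(\cK)$ is a graded ideal.

Let $\Xi$ be the set of unordered $r$-tuples
\begin{equation}\label{eq:Xi}
x_i=B_i-\gamma A_i,\qquad0<A_1<\dots<A_r<p,\qquad0<B_1<\dots<B_r<q,\qquad A_i,B_i\in\ZZ .
\end{equation}
Each $x_i$ determines $A_i$ and $B_i$, so $|\Xi|=\binom{p-1}{r}\binom{q-1}{r}$. Let $I(\Xi)\subset\Lambda_r$ be the ideal of polynomials vanishing on $\Xi$, and let $\gr I(\Xi)$ be the ideal of their leading terms.

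\begin{lem}\label{lem:zeros}
We have $\cJ\subseteq\gr I(\Xi)$.
\end{lem}

\begin{proof}
Put $X=e^z$ and $Y=e^{-\gamma z}$. The shifted power sums of a partition $\kappa$ are defined by
\[
\pw^*(z)=\sum_{j\ge1}\pw_j^*\frac{z^j}{j!}=\sum_iY^{i-1}(X^{\kappa_i}-1).
\]
By \cite{KS,OO}, there is a polynomial $P_\mu^*$ in the $\pw_j^*$ whose leading term is $P_\mu$ and which vanishes at every partition $\kappa$ not containing $\mu$.

Suppose that $\kappa_m\ge m'\ge\kappa_n$. Summing over the first $m$ rows, and then over the remaining parts of the first $m'$ columns, gives
\begin{equation}\label{eq:super}
(1-Y)\,\pw^*(z)=(1-Y)\sum_{i=1}^me^{z\eta_i}+(1-X)\sum_{j=1}^{m'}e^{z\zeta_j}-1+X^{m'}Y^m,
\end{equation}
where $\eta_i=\kappa_i-\gamma(i-1)$ and $\zeta_j=j-1-\gamma\kappa_j'$. These points $(\eta,\zeta)$ are Zariski dense. So if $\mu_n\ge n'$, then $P^*_\mu$ vanishes at \eqref{eq:super} for all complex $\eta$ and $\zeta$.

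Given a point \eqref{eq:Xi}, put $B_0=A_0=0$. Draw a lattice path from $(0,0)$ to $(q,p)$ that takes a diagonal step $(1,1)$ from each $(B_i,A_i)$, $0\le i\le r$, and otherwise takes unit horizontal or vertical steps. It has $m'$ horizontal and $m$ vertical steps. Let $\zeta_j$ and $\eta_i$, respectively, be the values of $B-\gamma A$ where these steps start.

The increments of $X^BY^A$ along the path sum to $X^qY^p-1=0$. Hence the right-hand side of \eqref{eq:super} equals
\[
(XY-1)\sum_{i=0}^re^{zx_i}-1+X^{m'}Y^m .
\]
This expression defines the $\pw_j^*$ as elements of $\Lambda_r$, with leading terms $\frac{1-\gamma}{\gamma}\sum_ix_i^j=\varepsilon(\pw_j)$. It turns $P_\mu^*$ into an element of $I(\Xi)$ of degree at most $|\mu|$, whose component of degree $|\mu|$ is $\varepsilon(P_\mu)$.
\end{proof}

\subsection{Saturation}

To show that these zeros suffice, we bound the codimension of $\cJ$. We do this by inserting an exponential into a Selberg integral and passing to leading terms, in the spirit of the Baker--Akhiezer functions of \cite{CFV}.

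Let $\cL_a$ be the normalised average over $y\in(0,\infty)^m$ with weight $\prod_ie^{-y_i}y_i^a\prod_{i<j}|y_i-y_j|^{2\gamma}$. Let
\[
{}_0F_0(y,\xi)=\sum_\mu\frac{Q_\mu(y)P_\mu(\xi)}{[\gamma m]_\mu},\qquad[c]_\mu=\prod_{i=1}^m\bigl(c-\gamma(i-1)\bigr)_{\mu_i},
\]
where $\mu$ has at most $m$ parts and $(c)_j=\Gamma(c+j)/\Gamma(c)$. This kernel satisfies ${}_0F_0(y,1+\xi)=e^{\sum y_i}{}_0F_0(y,\xi)$.

We use the Laplace transform formula for Jack polynomials, conjectured by Macdonald and proved in \cite[Thm.~3.5]{BR}. With $c=a+1+\gamma(m-1)$, it states that
\begin{equation}\label{eq:laplace}
\cL_a\bigl({}_0F_0(-y,\xi)\,P_\kappa(y)\bigr)=[c]_\kappa\,P_\kappa\Bigl(\frac1{1+\xi}\Bigr)\prod_{i=1}^m(1+\xi_i)^{-c}.
\end{equation}
By shifting $a$, this extends to the Laurent Jack polynomials $P_\kappa$, where $\kappa\in\ZZ^m$ is weakly decreasing. Setting $\xi=0$ shows that, on any symmetric Laurent polynomial, $\cL_a$ is a rational function of $a$ that is regular at $a=-\gamma m$. Let $\cL$ be its value there. Then \eqref{eq:laplace} holds for $\cL$, with $c=1-\gamma$, as an identity of power series in $\xi$.

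\begin{lem}\label{lem:U}
For every symmetric polynomial $g$ in $m$ variables,
\[
\cL\Bigl(g(y)\prod_{i,j=1}^m(1-\eta_j/y_i)^{-\gamma}\Bigr)=e^{-\sum\eta_j}\bigl(g(\eta)+\text{a polynomial of lower degree}\bigr).
\]
\end{lem}

\begin{proof}
The kernel expands as $\sum_\mu Q_\mu(\eta)P_\mu(1/y)$. We have $P_\mu(1/y)=P_\kappa(y)$ for $\kappa=(-\mu_m,\dots,-\mu_1)$, and $[1-\gamma]_\kappa=(-1)^{|\mu|}/[\gamma m]_\mu$. By \eqref{eq:laplace}, the left-hand side for $g={}_0F_0(-y,\xi)$ is therefore
\[
\prod_i(1+\xi_i)^{\gamma-1}\,{}_0F_0(-\eta,1+\xi)=e^{-\sum\eta_j}\prod_i(1+\xi_i)^{\gamma-1}\,{}_0F_0(-\eta,\xi).
\]
Comparing coefficients of $P_\mu(\xi)$ proves the claim for $g=Q_\mu$.
\end{proof}

\begin{prop}\label{prop:sat}
We have $\cJ=\gr I(\Xi)$. In particular, the component of $\gr I(\Xi)$ of degree $nn'$ is spanned by $\varepsilon(Q_{(n'^n)})$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:zeros}, it suffices to show that $\dim\Lambda_r/\cJ\le|\Xi|$. Let $M=\Lambda\otimes\CC[y_1,\dots,y_m]^{S_m}$, graded by total degree. Define a $\Lambda$-linear map from $M$ to the completion of $\Lambda$ by
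\[
\pi(g)=\cL\Bigl(g\prod_{i=1}^my_i^{m'}H(1/y_i)\Bigr).
\]
Let $\overline\pi$ be the induced map to the completion of $\Lambda_r/\cJ$. The constant term of $\pi(1)$ is $\prod_{i=1}^m(1-\gamma i)_{m'}\ne0$. So $\overline\pi(1)$ is a unit, and
\[
\dim\Lambda_r/\cJ\le\dim M/\ker\overline\pi=\dim M/\gr\ker\overline\pi .
\]
We exhibit three ideals of $M$ inside $\gr\ker\overline\pi$. The first is the ideal generated by $\ker\varepsilon$.

The second comes from integration by parts. Let $h_1\in\Lambda_r[y_1,\dots,y_m]$ be homogeneous and symmetric in $y_2,\dots,y_m$, and let $h_i$ be its image under exchanging $y_1$ and $y_i$. For large $a$, and hence for $a=-\gamma m$, the functional $\cL_a$ annihilates the weighted divergence
\[
\sum_i\Bigl(\partial_{y_i}-1+\frac a{y_i}+\sum_{j\ne i}\frac{2\gamma}{y_i-y_j}\Bigr)\Bigl(A(y_i)\,h_i\prod_ly_l^{m'}\varepsilon H(1/y_l)\Bigr).
\]
This is to be read one $x$-degree at a time. Since $x_0=0$, the factor $A(y_i)$ clears the poles at $y_i=0$ and $y_i=x_j$. The poles at $y_i=y_j$ cancel by symmetry, and the term $-1$ supplies the highest degree. Thus $\sum_iA(y_i)h_i\in\gr\ker\overline\pi$. The quotient of $M$ by the first two ideals is
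\[
\mathcal S=\Bigl(\Lambda_r[y_1,\dots,y_m]\big/\bigl(A(y_1),\dots,A(y_m)\bigr)\Bigr)^{S_m},
\]
which is a free $\Lambda_r$-module of rank $\binom{m+r}{r}=\binom{p-1}{r}$.

The third ideal is the kernel of the homomorphism $\sigma\colon M\to\CC[\eta,\zeta]^{S_m\times S_{m'}}$ that acts as $\tau$ on $\Lambda$ and sends $y$ to $\eta$. Note that $\sigma$ is onto. Put $\Pi=\prod_{i,j}(\eta_i-\zeta_j)$. By Lemma~\ref{lem:U}, for homogeneous $g$ we have
\[
\tau\pi(g)=e^{-\sum\eta_i}\,\Theta(g),\qquad\Theta(g)=\Pi\,\sigma(g)+\text{a polynomial of degree less than }\deg g+mm' .
\]
Every series in the image of $\tau$ is annihilated by $\partial_{\eta_i}+\gamma\partial_{\zeta_j}$ on the hyperplane $\eta_i=\zeta_j$, because each $\tau(\pw_l)$ is. On this hyperplane we therefore have $\Theta(g)=(\partial_{\eta_i}+\gamma\partial_{\zeta_j})\Theta(g)$ for every $g\in M$. So the leading term of any $\Theta(g)$ is divisible by $\Pi$.

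Now let $g$ be homogeneous with $\sigma(g)=0$. If $\Theta(g)\ne0$, its leading term is $\Pi\,\sigma(g_1)$ for some homogeneous $g_1$ of smaller degree than $g$. Subtract $g_1$ and repeat. After finitely many steps we obtain $\tilde g\in M$ with leading term $g$ and $\tau\pi(\tilde g)=0$. Since $\ker\tau=\cK$, this gives $\overline\pi(\tilde g)=0$. Hence $\ker\sigma\subseteq\gr\ker\overline\pi$.

The ideal $\ker\sigma$ contains the coefficients $C_j$, $j>m'$, of the series $C(t)=H(t)\prod_i(1-y_it)^\gamma$. We claim that the $r$ elements $C_{n'},\dots,C_{q-1}$ vanish simultaneously only at the origin of $\operatorname{Spec}\mathcal S$.

At any point of $\operatorname{Spec}\mathcal S$, each $y_i$ is $0$ or one of the $x_j$. So
\[
C(t)=\prod_c(1-ct)^{\gamma(a_c+b_c)-a_c},
\]
where $c$ runs over the distinct non-zero values of the $x_j$, and $a_c\ge1$ and $b_c\geq0$ count its occurrences among the $x_j$ and the $y_i$. The logarithmic derivative of $C$ gives a linear recursion expressing each coefficient through the $r$ preceding ones. If $r$ consecutive coefficients vanish, then $C$ is a polynomial and its exponents are integers. This is impossible, because $0<a_c+b_c\le r+m<p$. So all $x_j$ and $y_i$ vanish, which proves the claim.

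As $\mathcal S$ is Cohen--Macaulay of dimension $r$, these elements form a regular sequence. Therefore
\[
\dim\Lambda_r/\cJ\le\dim\mathcal S/(C_{n'},\dots,C_{q-1})=\binom{p-1}{r}\frac{n'(n'+1)\cdots(q-1)}{r!}=|\Xi| .\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{thm:sv}}\label{sec:proof}

By Lemmas~\ref{lem:GPsi} and \ref{lem:GJ}, both $G_\Psi$ and $G_{\mathrm J}$ lie in $\cG$. We first show that an element of $\cG$ is determined by a single coefficient.

\begin{lem}\label{lem:lead}
Let $d_0=\max\{0,-n'\}$. If $G\in\cG$ is non-zero, then $G(y^{d_0};x)$ is non-zero and homogeneous of degree $n(n'+d_0)$ in $x$.
\end{lem}

\begin{proof}
Let $d$ be minimal such that $G$ does not vanish identically on the polynomials $\beta$ of degree at most $d$. If $d=0$, then $G(1;x)$ is non-zero and has degree $nn'$ by \eqref{eq:ts}. So $n'\ge0$, and we are done.

Suppose that $d\ge1$. On the polynomials of degree at most $d$, write $G=\beta_d^{\,l}\,\widetilde G$, where $1\le l\le n$ and $\beta_d$ does not divide $\widetilde G$. Put $\nu=n-l$. For $\beta=(y-w)b$ with $\deg b\le d-1$, we have, as $w\to\infty$,
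\[
G=G_0\,w^\nu+O(w^{\nu-1}),
\]
where $G_0$ is a non-zero polynomial in $b$ and $x$.

Expand $1/(w-x_j)=w^{-1}+x_jw^{-2}+O(w^{-3})$ in \eqref{eq:bpz} and use \eqref{eq:ts}. Since
\[
w^{-1}\beta'+w^{-2}y\beta'+b'=w^{-1}b+w^{-2}(yb+y^2b'),
\]
the left-hand side of \eqref{eq:bpz} becomes
\[
-w^{-1}\partial_wG+w^{-2}\bigl(nn'G+\partial_{[yb+y^2b']}G\bigr)+O(w^{\nu-3}).
\]
The coefficient of $y^d$ in $yb+y^2b'$ is $d\beta_d$, so $\partial_{[yb+y^2b']}G=ld\,G+O(w^{\nu-1})$. Comparing coefficients of $w^{\nu-2}$ gives
\[
nn'+ld-\nu=\gamma\nu(\nu-1)+(\gamma-1)N\nu .
\]
Using $nn'=nq-nr$ and $q=\gamma(n+r)$, this simplifies to
\[
l\,(n'+d+\gamma\nu)=0 .
\]
As $0\le\nu<p$, it follows that $\nu=0$ and $d=-n'$. Thus $d=d_0$ and $G(y^d;x)=\widetilde G\ne0$. The statement about its degree follows from \eqref{eq:ts}.
\end{proof}

\subsection{The case $q<N$}

Here $n'\le0$ and $d_0=r-q$. By Lemma~\ref{lem:lead}, the map $G\mapsto G(y^{d_0};x)$ embeds $\cG$ into the constants. So $G_\Psi$ spans $\cG$. By \eqref{eq:Fbeta}, the series $F$ corresponding to $\beta=y^{d_0}$ is $t^q+O(t^{q+1})$, which gives $G_{\mathrm J}(y^{d_0};x)=1$. Hence $G_{\mathrm J}$ is a non-zero multiple of $G_\Psi$.

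\subsection{The case $q\ge N$}

Here $d_0=0$. The polynomials $G_\Psi(1;x)$ and $G_{\mathrm J}(1;x)$ are homogeneous of degree $nn'$, and the first is non-zero. By \eqref{eq:ts} they are translation invariant, so they are determined by their restrictions to $x_0=0$. By \eqref{eq:cauchy} and \eqref{eq:Fbeta},
\begin{equation}\label{eq:GJone}
G_{\mathrm J}(1;x)\big|_{x_0=0}=\varepsilon(Q_{(n'^n)}).
\end{equation}

We locate the zeros of the singular vector by letting its zero modes act on highest weight modules. The Zhu algebra of $V^k$ is $U(\g)$ \cite{FZ}. The image $[w]$ of $w\in E$ has filtration degree at most $nq$, and its symbol in that degree is $\overline w$.

Let $\nu$ be one of the weights in Proposition~\ref{prop:affine}\ref{it:mods}. Then $[w]$ annihilates the simple $\g$-module of highest weight $\nu$. No root pairs integrally with $\nu+\rho$, because $j/\gamma\notin\ZZ$ for $0<j<q$. So this module is a Verma module. By Duflo's theorem \cite[Ch.~8]{Dix}, its annihilator is generated by the kernel of its central character.

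By Kostant's theorem \cite[Ch.~8]{Dix}, $U(\g)$ is free over its centre $Z(\g)$, compatibly with the filtration. It follows that $[w]\in U(\g)\,\mathcal I$, where $\mathcal I\subset Z(\g)$ is the intersection of the kernels of all these central characters. Passing to symbols, every component of $\Psi$ lies in the ideal $\CC[\g]\gr\mathcal I$.

Under the Harish-Chandra isomorphism, $\mathcal I$ consists of the translation invariant symmetric polynomials that vanish at the points $\nu+\rho$. The consecutive coordinates of $\gamma(\nu+\rho)$ differ by $\gamma a_i-b_i$. After translating the first coordinate to $0$, these points are precisely those of \eqref{eq:Xi}, with $A_i=a_1+\dots+a_i$ and $B_i=b_1+\dots+b_i$. Rescaling by $\gamma$ does not change the ideal of leading terms.

Now $G_\Psi(1;x)$ is a combination of components of $\Psi$, evaluated on the companion matrix of $A$, with coefficients that are symmetric polynomials in $x$. We conclude that
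\[
G_\Psi(1;x)\big|_{x_0=0}\in\gr I(\Xi).
\]
This polynomial is non-zero and has degree $nn'$. By Proposition~\ref{prop:sat} and \eqref{eq:GJone}, $G_\Psi(1;x)=c\,G_{\mathrm J}(1;x)$ for some $c\ne0$. Applying Lemma~\ref{lem:lead} to $G_\Psi-c\,G_{\mathrm J}$ gives $G_\Psi=c\,G_{\mathrm J}$. This completes the proof of Theorem~\ref{thm:sv}.\qed

\begin{thebibliography}{99}

\bibitem{AKMPP} D.~Adamovi\'c, V.~Kac, P.~M\"oseneder Frajria, P.~Papi and O.~Per\v{s}e, Conformal embeddings of affine vertex algebras in minimal W-algebras I: structural results, \emph{J. Algebra} 500 (2018).

\bibitem{AMP} D.~Adamovi\'c, P.~M\"oseneder Frajria and P.~Papi, New approaches for studying conformal embeddings and collapsing levels for W-algebras, \emph{Int. Math. Res. Not.} (2023).

\bibitem{Ar11} T.~Arakawa, Representation theory of W-algebras, II, \emph{Adv. Stud. Pure Math.} 61 (2011).

\bibitem{Ar15} T.~Arakawa, Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of W-algebras, \emph{Int. Math. Res. Not.} (2015).

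\bibitem{Ar16} T.~Arakawa, Rationality of admissible affine vertex algebras in the category $\mathcal O$, \emph{Duke Math. J.} 165 (2016).

\bibitem{AE} T.~Arakawa and J.~van Ekeren, Rationality and fusion rules of exceptional W-algebras, \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{AEM} T.~Arakawa, J.~van Ekeren and A.~Moreau, Singularities of nilpotent Slodowy slices and collapsing levels of W-algebras, \emph{Forum Math. Sigma} 12 (2024).

\bibitem{AY} T.~Arakawa and W.~Yan, Polynomial twisted periods and affine vertex algebras, arXiv:2611.20659.

\bibitem{BEHHH} R.~Blumenhagen, W.~Eholzer, A.~Honecker, K.~Hornfeck and R.~H\"ubel, Coset realization of unifying W-algebras, \emph{Int. J. Mod. Phys. A} 10 (1995).

\bibitem{BR} D.~Brennecken and M.~R\"osler, The Dunkl--Laplace transform and Macdonald's hypergeometric series, \emph{Trans. Amer. Math. Soc.} 376 (2023), arXiv:2202.12164.

\bibitem{CFV} O.~Chalykh, M.~Feigin and A.~Veselov, Multidimensional Baker--Akhiezer functions and Huygens' principle, \emph{Comm. Math. Phys.} 206 (1999).

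\bibitem{CL} T.~Creutzig and A.~Linshaw, Trialities of W-algebras, \emph{Camb. J. Math.} 10 (2022).

\bibitem{Dix} J.~Dixmier, \emph{Enveloping Algebras}, American Mathematical Society, 1996.

\bibitem{FMTV} G.~Felder, Y.~Markov, V.~Tarasov and A.~Varchenko, Differential equations compatible with KZ equations, \emph{Math. Phys. Anal. Geom.} 3 (2000).

\bibitem{FZ} I.~Frenkel and Y.~Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} 66 (1992).

\bibitem{KW88} V.~Kac and M.~Wakimoto, Modular invariant representations of infinite-dimensional Lie algebras and superalgebras, \emph{Proc. Natl. Acad. Sci. USA} 85 (1988).

\bibitem{KW04} V.~Kac and M.~Wakimoto, Quantum reduction and representation theory of superconformal algebras, \emph{Adv. Math.} 185 (2004).

\bibitem{KS} F.~Knop and S.~Sahi, Difference equations and symmetric polynomials defined by their zeros, \emph{Int. Math. Res. Not.} (1996).

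\bibitem{Li} H.~Li, Abelianizing vertex algebras, \emph{Comm. Math. Phys.} 259 (2005).

\bibitem{Mac} I.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MFF} F.~Malikov, B.~Feigin and D.~Fuks, Singular vectors in Verma modules over Kac--Moody algebras, \emph{Funct. Anal. Appl.} 20 (1986).

\bibitem{MY} K.~Mimachi and Y.~Yamada, Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials, \emph{Comm. Math. Phys.} 174 (1995).

\bibitem{OO} A.~Okounkov and G.~Olshanski, Shifted Jack polynomials, binomial formula, and applications, \emph{Math. Res. Lett.} 4 (1997).

\bibitem{RW} D.~Ridout and S.~Wood, Relaxed singular vectors, Jack symmetric functions and fractional level $\widehat{\mathfrak{sl}}(2)$ models, \emph{Nucl. Phys. B} 894 (2015), arXiv:1501.07318.

\bibitem{SV} A.~Sergeev and A.~Veselov, Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials, \emph{Adv. Math.} 192 (2005).

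\bibitem{Sk} E.~Sklyanin, Separation of variables in the Gaudin model, \emph{J. Soviet Math.} 47 (1989).

\bibitem{Wood} S.~Wood, Admissible level $\mathfrak{osp}(1|2)$ minimal models and their relaxed highest weight modules, \emph{Transform. Groups} 25 (2020).

\bibitem{XY} D.~Xie and W.~Yan, Schur sector of Argyres--Douglas theory and $W$-algebra, arXiv:1904.09094.

\end{thebibliography}

\end{document}
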